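\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\contract}{\mathbin{\lrcorner}}

\begin{document}

\title{\sc A short proof of symplectic excision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Karshon and Tang showed that a closed subset of a symplectic manifold can be excised by a time-independent Hamiltonian flow whenever a null vector field excises it from a submanifold, and that this applies to epigraphs of lower semi-continuous functions.
  We give short proofs of both theorems.
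  For the first, we cut off the Hamiltonian in a neighbourhood that is given explicitly in terms of the time-$(-1)$ flow.
  For the second, we write down the vector field by means of two locally finite series.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The results in this paper go back to a question of Alan Weinstein, recorded in his work with Christian Blohmann \cite[Question~11.2]{BW}.
It can be put as follows:
\begin{quotation}
  Delete a properly embedded ray from a symplectic manifold.
  Is there a symplectomorphism from what remains onto the original manifold, and is there one that moves only points in a given neighbourhood of the ray?
\end{quotation}

Xiudi Tang \cite{Tang} constructed explicit excisions of the standard ray from $\R^{2n}$, which need a wide neighbourhood of the ray.
Bernd Stratmann \cite{Stratmann} removed the need for a wide neighbourhood, and he also treated families of rays that run in null directions.
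His symplectomorphism is the long-time limit of a time-dependent Hamiltonian flow, obtained from an inductively chosen sequence of cutoffs.

The most general results that we know of are two theorems of Yael Karshon and Xiudi Tang \cite{KT}.
Their \emph{extension theorem} \cite[Section~6]{KT} concerns a closed subset $Z$ of a symplectic manifold $M$ and a submanifold $N$ that contains it.
It says that if the time-$1$ flow of a null vector field on $N$ is a diffeomorphism $N \setminus Z \to N$, then the time-$1$ flow of some time-independent Hamiltonian is a symplectomorphism $M \setminus Z \to M$.
Their \emph{epigraph theorem} \cite[Section~7]{KT} supplies such a vector field when $Z$ is the epigraph of a lower semi-continuous function.
We prove both theorems in full, from partitions of unity and the basic theory of flows.

For the extension theorem we keep the plan of \cite{KT}.
The null vector field is extended to the Hamiltonian vector field of a function $H$, and $H$ is cut off in such a way that its non-zero level sets become compact.
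On the zero level, the cutoff merely slows the flow down.
The difficulty is to find a neighbourhood of $Z$ within which no trajectory outside $N$ can escape in finite time.
In \cite[Section~5]{KT}, such a neighbourhood is obtained by extending the flow continuously to a map into the one-point compactification, deducing a closedness property of the orbit relation, and then playing a defining function $\rho$ of an invariant set against an exhaustion function $\zeta$.
Our observation is that, with $\rho$ a defining function of $N$, the single inequality
\[
  \rho(\text{position one time unit ago}) < 1/\zeta(\text{present position})
\]
already defines such a neighbourhood.
If a trajectory satisfies it and escapes at time $T$, then the trajectory was in $N$ at time $T-1$.

For the epigraph theorem, the proof in \cite{KT} constructs two sequences of functions and a sequence of vector fields, each by recursion, and then analyses the limiting vector field.
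We look instead for a function $W$ that measures time along each fibre $(0,1)$.
If the epigraph meets the fibre in $[\lambda,1)$, what is needed is $W(1) = 1 + W(\lambda)$.
This is the limit as $x \to 1$ of the equation
\[
  W(x) = x + W(\psi(x)),
\]
provided that $\psi(x) \to \lambda$, and the equation is solved by adding up the iterates of $\psi$.
Solving a linear functional equation by such a series is classical; see \cite{KCG} or \cite[Section~3]{Lyubich}.
To our knowledge, its use for excision is new, as is the use of the inequality above.

Section~\ref{sec:prelim} lists the standard facts that we need.
Section~\ref{sec:cutoff} contains the cutoff argument, Proposition~\ref{prop:cutoff}, which also yields the locality results of \cite[Section~4]{KT}; see Corollary~\ref{cor:local}.
In Section~\ref{sec:extension} we deduce the extension theorem, with support in a prescribed neighbourhood; see Theorem~\ref{thm:extension}.
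Section~\ref{sec:epigraph} does not depend on the two sections before it; there we prove the epigraph theorem, Theorem~\ref{thm:epigraph}.
In Section~\ref{sec:examples} we put the two theorems together and read off the answer to Weinstein's question, Stratmann's theorem, and the excision of epigraphs from $\R^{2n}$.

Manifolds are smooth, Hausdorff, and second countable, and they have no boundary unless one is displayed.
Vector fields are smooth, and submanifolds are embedded but need not be closed.

\section{Preliminaries}
\label{sec:prelim}

A reference for this section is \cite[Chapters~2 and~9]{Lee}.

\subsection*{Functions}

Every manifold $P$ has an \emph{exhaustion function}, by which we mean a proper continuous function $\zeta \colon P \to [1,\infty)$.
Every closed subset $A$ of $P$ is the zero set of a continuous function $P \to [0,\infty)$.
For every neighbourhood of $A$, some smooth function $P \to [0,1]$ equals $1$ near $A$ and is supported in that neighbourhood.

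A function $\lambda \colon P \to (-\infty,\infty]$ is \emph{lower semi-continuous} if the sets $\{\lambda > c\}$, for $c \in \R$, are open.
In this case $\{(p,x) \mid x < \lambda(p)\} = \bigcup_c \{\lambda > c\} \times (-\infty,c)$ is open in $P \times \R$.

\subsection*{Flows}

Given a vector field $X$ on $P$, we write its maximal trajectory through $z$ as
\[
  t \mapsto \Phi_X^t(z), \qquad S_X(z) < t < T_X(z).
\]
Its restrictions to $t \geq 0$ and to $t \leq 0$ are the \emph{maximal forward} and \emph{maximal backward} trajectories of $z$.
A subset is \emph{invariant} if it is a union of maximal trajectories.
The exit times $S_X$ and $T_X$ satisfy
\begin{equation} \label{eq:shift}
  S_X(\Phi_X^t(z)) = S_X(z) - t, \qquad T_X(\Phi_X^t(z)) = T_X(z) - t.
\end{equation}
The sets $\{T_X > 1\}$ and $\{S_X < -1\}$ are open, and $\Phi_X^1$ is a diffeomorphism from the first onto the second, with inverse $\Phi_X^{-1}$.

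As in \cite{KT}, the time-$1$ flow of $X$ \emph{excises} $Z$ from $P$ when its domain is $P \setminus Z$ and its image is $P$.
By \eqref{eq:shift}, if $S_X$ is finite somewhere, then it exceeds $-1$ somewhere.
So excision amounts to the two conditions
\begin{equation} \label{eq:excise}
  Z = \{T_X \leq 1\} \qquad \text{and} \qquad S_X \equiv -\infty.
\end{equation}

The next two statements also hold with time reversed.

\begin{lemma}[Escape lemma] \label{lem:escape}
  Let $\gamma \colon [0,b) \to P$ be a trajectory of $X$, with $0 < b < \infty$.
  Then $b = T_X(\gamma(0))$ if and only if no compact subset of $P$ contains the image of $\gamma$.
\end{lemma}

\begin{proof}
  ``Only if'' is \cite[Lemma~9.19]{Lee}.
  If $b < T_X(\gamma(0))$, then $\gamma$ extends continuously to $[0,b]$, so it lies in a compact set.
\end{proof}

\begin{corollary} \label{cor:closed}
  Let $X'$ be a vector field on a (possibly open) submanifold $P'$ of $P$, and suppose that $X' = X$ on a set $A \subset P'$ that is closed in $P$.
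  Then a maximal forward trajectory of $X'$ that lies in $A$ is a maximal forward trajectory of $X$.
\end{corollary}

\begin{proof}
  We may assume that its domain is bounded.
  If it lay in a compact set $K \subset P$, it would lie in the compact set $K \cap A \subset P'$.
  Now apply the escape lemma to $X'$ and to $X$.
\end{proof}

For a smooth function $F$ on a symplectic manifold $(M,\omega)$, we define $X_F$ by $X_F \contract \omega = dF$, and we shorten $S_{X_F}$, $T_{X_F}$ to $S_F$, $T_F$.
Both $F$ and $\omega$ are invariant under the flow of $X_F$.
A vector field $Y$ on a submanifold $N$ of $M$ is \emph{null} if $Y \contract \omega$ vanishes on $TN$.

\section{Cutting off a Hamiltonian}
\label{sec:cutoff}

In this section we turn a Hamiltonian that excises $Z$ from an invariant subset into one that excises $Z$ from the whole manifold.
We first describe the neighbourhood in which to cut off.

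\begin{lemma} \label{lem:look-back}
  Let $X$ be a vector field on a manifold $U$, and let $N$ be a closed invariant subset.
  Let $\rho \colon U \to [0,\infty)$ be continuous with zero set $N$, and let $\zeta$ be an exhaustion function on $U$.
  Then the open set
  \[
    V := \bigl\{ z \in U \bigm| S_X(z) < -1 \ \text{ and } \ \rho(\Phi_X^{-1}(z)) < 1/\zeta(z) \bigr\}
  \]
  contains $N \cap \{S_X < -1\}$ and has the following properties.
  \begin{itemize}
    \item[(i)] If the maximal backward trajectory of $z$ lies in $V$, then $S_X(z) = -\infty$.
    \item[(ii)] If the maximal forward trajectory of $z$ lies in $V$ and $T_X(z) < \infty$, then $z \in N$.
  \end{itemize}
\end{lemma}

\begin{proof}
  On $N \cap \{S_X < -1\}$ we have $\rho \circ \Phi_X^{-1} = 0$, by invariance, so this set lies in $V$.
  If $S_X(z)$ is finite, then by \eqref{eq:shift} the backward trajectory of $z$ reaches points where $S_X > -1$.
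  This gives~(i).

  For (ii), put $T := T_X(z)$.
  The escape lemma provides times $t_j \nearrow T$ with $\zeta(\Phi_X^{t_j}(z)) \to \infty$.
  Since $S_X(z) < -1$, the point $\Phi_X^{T-1}(z)$ is defined, and
  \[
    \rho\bigl(\Phi_X^{T-1}(z)\bigr) = \lim_{j \to \infty} \rho\bigl(\Phi_X^{t_j-1}(z)\bigr)
    \leq \lim_{j \to \infty} \frac{1}{\zeta(\Phi_X^{t_j}(z))} = 0.
  \]
  So this point is in $N$, and by invariance so is $z$.
\end{proof}

The use of level sets in the next proof is taken from \cite[Section~4]{KT}.

\begin{proposition} \label{prop:cutoff}
  Let $Z$ be closed in a symplectic manifold $(M,\omega)$, and let $H$ be a smooth function on an open set $U \supset Z$, with $H|_Z = 0$.
  Suppose that $N$ is a closed subset of $U$, invariant under the flow of $X_H$, such that
  \[
    Z = \{z \in N \mid T_H(z) \leq 1\} \qquad \text{and} \qquad S_H = -\infty \text{ on } Z.
  \]
  Then for every neighbourhood $O$ of $Z$ there is a smooth function $\chi \colon M \to [0,1]$, equal to $1$ near $Z$ and supported in $U \cap O$, such that the time-$1$ Hamiltonian flow of $F := \chi H$ (extended by zero) excises $Z$ from $M$.
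\end{proposition}

\begin{proof}
  Take $\zeta$ and $V$ as in Lemma~\ref{lem:look-back}, for $X = X_H$.
  The set
  \[
    V' := \{ z \in V \mid |H(z)| < 1/\zeta(z) \}
  \]
  is an open neighbourhood of $Z$ in $M$.
  Let $\chi \colon M \to [0,1]$ be any smooth function that equals $1$ near $Z$ and is supported in $V' \cap O$.
  We check \eqref{eq:excise} for $X_F$.

  Let $z \in Z$.
  By \eqref{eq:shift} and the invariance of $N$, the maximal forward $X_H$-trajectory of $z$ stays in $Z$, where $X_F = X_H$.
  Corollary~\ref{cor:closed}, with $A = Z$, gives $T_F(z) = T_H(z) \leq 1$.

  Now let $z$ be any point of $M$ with $b := T_F(z) < \infty$, and let $\gamma \colon [0,b) \to M$ be its maximal forward $X_F$-trajectory.
  By the escape lemma, $\gamma$ lies in no compact set.
  A zero of $\chi$ is a minimum of $\chi$, hence a zero of $d\chi$, hence a zero of $X_F$.
  Since $\gamma$ is not constant, it follows that $\chi > 0$ along $\gamma$, and so $\gamma$ lies in $V'$.
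  Along $\gamma$, the function $F$ is constant, $|F| < 1/\zeta$, and $\zeta$ is unbounded.
  So along $\gamma$ we have $F = 0$, hence $H = 0$, hence $X_F = \chi X_H$.
  The function
  \[
    s(t) := \int_0^t \chi(\gamma(u)) \, du
  \]
  is a diffeomorphism from $[0,b)$ onto an interval $[0,b')$ with $b' \leq b$, and $\gamma \circ s^{-1}$ is a trajectory of $X_H$ in $V$.
  By the escape lemma, it is the maximal forward $X_H$-trajectory of $z$.
  Thus $T_H(z) \leq T_F(z)$, and $z \in N$ by Lemma~\ref{lem:look-back}(ii).
  In particular, if $T_F(z) \leq 1$, then $z \in Z$.

  If $S_F(z)$ were finite for some $z$, the same reparametrization with time reversed would give a maximal backward $X_H$-trajectory that lies in $V$ and has finite exit time.
  Lemma~\ref{lem:look-back}(i) excludes this.
\end{proof}

The case $N = U$ gives the locality of Hamiltonian excision.
We will not need it later.

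\begin{corollary}[Karshon--Tang] \label{cor:local}
  For $j = 1,2$, let $Z_j$ be closed in a symplectic manifold $M_j$, with an open neighbourhood $U_j$, and let $\varphi \colon U_1 \to U_2$ be a symplectomorphism with $\varphi(Z_1) = Z_2$.
  If $Z_1$ is excised from $M_1$ by the time-$1$ flow of a Hamiltonian that vanishes on it, then the same is true of $Z_2$ in $M_2$, with a Hamiltonian supported in any given neighbourhood of $Z_2$.
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop:cutoff} with $N = U = M_1$, we may assume that the given Hamiltonian $H_1$ is supported in $U_1$.
  Its flow then fixes every point outside $U_1$, so restricting it to $U_1$ does not change exit times.
  Apply the proposition in $M_2$, with $N = U = U_2$ and $H = H_1 \circ \varphi^{-1}$.
\end{proof}

\begin{remark}
  The statement in \cite{KT} calls $\varphi$ a diffeomorphism.
  The proof there transports Hamiltonian vector fields by $\varphi$, so we understand $\varphi$ to be symplectic.
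\end{remark}

\section{From null vector fields to Hamiltonian excision}
\label{sec:extension}

To apply Proposition~\ref{prop:cutoff} we need a Hamiltonian to cut off.
This step is standard; it appears in \cite[Section~6]{KT}, and the argument below is the one indicated in \cite{Stratmann}.

\begin{lemma} \label{lem:extend}
  Let $Y$ be a null vector field on a submanifold $N$ of $(M,\omega)$.
  Then $N$ is a closed subset of an open set $U \subset M$ that carries a smooth function $H$ with $H = 0$ and $X_H = Y$ on $N$.
\end{lemma}

\begin{proof}
  Cover $N$ by coordinate boxes $U_\alpha$, with coordinates $(x,y)$ in which $N \cap U_\alpha = \{y = 0\}$.
  Then $N$ is closed in $U := \bigcup U_\alpha$.
  Since $Y$ is null, on $N \cap U_\alpha$ we can write $Y \contract \omega = \sum_i c_i(x) \, dy_i$.
  Put $H_\alpha := \sum_i c_i(x) y_i$ and $H := \sum_\alpha \theta_\alpha H_\alpha$, where $(\theta_\alpha)$ is a partition of unity on $U$ subordinate to $(U_\alpha)$.
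  The functions $H_\alpha$ vanish on $N$, so at points of $N$ we have $H = 0$ and $dH = \sum_\alpha \theta_\alpha \, dH_\alpha = Y \contract \omega$.
\end{proof}

\begin{theorem}[Karshon--Tang extension theorem] \label{thm:extension}
  Let $N$ be a submanifold of a symplectic manifold $(M,\omega)$, and let $Z \subset N$ be closed in $M$.
  Suppose that the time-$1$ flow of a null vector field $Y$ on $N$ excises $Z$ from $N$.
  Then $Z$ is excised from $M$ by the time-$1$ Hamiltonian flow of a smooth function $F \colon M \to \R$.
  Moreover, $F$ can be chosen to vanish on $N$ and to be supported in any given neighbourhood of $Z$.
\end{theorem}

\begin{proof}
  Take $U$ and $H$ from Lemma~\ref{lem:extend}.
  By Corollary~\ref{cor:closed}, with $A = P' = N$ and $P = U$, the maximal trajectories of $Y$ are maximal trajectories of $X_H$.
  So $N$ is invariant, and on $N$ we have $S_H = S_Y$ and $T_H = T_Y$.
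  By \eqref{eq:excise} for $Y$, Proposition~\ref{prop:cutoff} applies.
\end{proof}

\section{A formula for excising epigraphs}
\label{sec:epigraph}

In this section, $\Sigma$ is a manifold and $\lambda \colon \Sigma \to (0,1]$ is lower semi-continuous.
We start with a smooth form of Baire's approximation theorem.
A version of it is proved by recursion in \cite[Section~7]{KT}; one partition of unity is enough.

\begin{lemma} \label{lem:series}
  There are smooth functions $a_n \colon \Sigma \to [0,\infty)$ such that $\lambda = \sum_{n \geq 1} a_n$ pointwise.
\end{lemma}

\begin{proof}
  On the open subset $\{(p,y) \mid 0 < y < \lambda(p)\}$ of $\Sigma \times \R$, take a smooth partition of unity $(\theta_n)_{n \geq 1}$ with compact supports.
  Extend each $\theta_n$ by zero, and put $a_n(p) := \int_\R \theta_n(p,y) \, dy$.
  These functions are smooth, and by monotone convergence $\sum_n a_n(p) = \int_0^{\lambda(p)} dy = \lambda(p)$.
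\end{proof}

Next we construct the function that will measure time.
Superscripts on $\sigma$ and $\psi_p$ denote iterates.

\begin{lemma} \label{lem:clock}
  There is a smooth function $(p,x) \mapsto W_p(x) \geq 0$ on $\Sigma \times [0,1)$, with $W_p' \geq 1$, such that, if we set $W_p(1) := \lim_{x \to 1} W_p(x) \in [0,\infty]$, then
  \begin{equation} \label{eq:clock}
    W_p(1) = 1 + W_p(\lambda(p)) \qquad \text{for all } p \in \Sigma.
  \end{equation}
\end{lemma}

\begin{proof}
  Multiplying $x^2$ by a smooth step function, we get a smooth non-decreasing map $\sigma \colon [0,1] \to [0,1]$ with
  \[
    \sigma = 0 \text{ on } [0,\tfrac12], \qquad \sigma(x) \leq x^2, \qquad \sigma(1) = 1.
  \]
  For $0 < b < 1$, the iterate $\sigma^{n+1}$ vanishes on $[0,b]$ as soon as $b^{2^n} \leq \frac12$.
  With $a_n$ as in Lemma~\ref{lem:series}, define, for $0 \leq x < 1$,
  \begin{equation} \label{eq:formula}
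    \psi_p(x) := \sum_{n \geq 1} a_n(p) \, \sigma^n(x)
    \qquad \text{and} \qquad
    W_p(x) := x + \sum_{k \geq 1} \psi_p^k(x).
  \end{equation}
  Because $\sigma^n \leq \sigma$ and $\sum_n a_n \leq 1$, we have $0 \leq \psi_p \leq \sigma$.
  So $\psi_p$ maps $[0,1)$ to itself and, since $\sigma$ is non-decreasing, $0 \leq \psi_p^k \leq \sigma^k$.
  Hence both series have only finitely many non-zero terms on each set $\Sigma \times [0,b]$, and they define smooth functions of $(p,x)$.
  All the terms are non-decreasing in $x$, so $W_p' \geq 1$.

  By its definition, $W_p$ satisfies
  \[
    W_p(x) = x + W_p(\psi_p(x)).
  \]
  Let $x \nearrow 1$.
  Then $\sigma^n(x) \nearrow 1$ for each $n$, so $\psi_p(x) \to \sum_n a_n(p) = \lambda(p)$.
  Since $W_p \colon [0,1] \to [0,\infty]$ is continuous, we obtain \eqref{eq:clock}.
\end{proof}

When $\lambda(p) = 1$, equation \eqref{eq:clock} says that $W_p(1) = \infty$.
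This case needs no separate treatment below.

\begin{theorem}[Karshon--Tang epigraph theorem] \label{thm:epigraph}
  For every manifold $\Sigma$ and every lower semi-continuous $\lambda \colon \Sigma \to (0,1]$, the set
  \[
    Z := \{(p,x) \in \Sigma \times (0,1) \mid x \geq \lambda(p)\}
  \]
  is excised from $\Sigma \times (0,1)$ by the time-$1$ flow of a vector field $Y = v(p,x) \, \partial_x$ with $0 \leq v \leq 1$.
\end{theorem}

\begin{proof}
  The set $\{x \geq \lambda(p)\}$ is closed in $\Sigma \times \R$ and contained in $\Sigma \times (0,\infty)$.
  Choose a smooth function $\beta \colon \Sigma \times \R \to [0,1]$ that equals $1$ on this set and is supported in $\Sigma \times (0,\infty)$.
  With $W$ as in Lemma~\ref{lem:clock}, put
  \[
    v(p,x) := \frac{\beta(p,x)}{W_p'(x)}.
  \]
  We check \eqref{eq:excise}.
  For each $p$, the function $v(p,\cdot)$ is non-negative and vanishes near $0$.
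  So every backward trajectory stays in a compact subinterval of its fibre, and $S_Y \equiv -\infty$.

  Let $t \mapsto (p,x_t)$, for $0 \leq t < T$, be a maximal forward trajectory.
  Then $x_t$ is non-decreasing, and
  \begin{equation} \label{eq:rate}
    W_p(x_t) - W_p(x_0) = \int_0^t \beta(p,x_u) \, du \leq t.
  \end{equation}
  If $x_0 \geq \lambda(p)$, then equality holds in \eqref{eq:rate} and $W_p(\lambda(p))$ is finite.
  So $t \leq W_p(1) - W_p(\lambda(p)) = 1$ for all $t \in [0,T)$, that is, $T \leq 1$.
  Conversely, if $T \leq 1$, then $x_t \to 1$ by the escape lemma, and \eqref{eq:clock} and \eqref{eq:rate} give
  \[
    1 + W_p(\lambda(p)) = W_p(1) \leq 1 + W_p(x_0).
  \]
  Since $W_p$ is strictly increasing on $[0,1]$, it follows that $x_0 \geq \lambda(p)$.
\end{proof}

\section{Examples}
\label{sec:examples}

Together, the two theorems excise every epigraph that is embedded along a null direction and has closed image.

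\begin{corollary} \label{cor:embedded}
  Let $-\infty \leq a < b \leq \infty$, let $\Sigma$ be a manifold, and let $\lambda \colon \Sigma \to (a,b]$ be lower semi-continuous.
  Let $i \colon \Sigma \times (a,b) \to (M,\omega)$ be an embedding with $\partial_x \contract i^*\omega = 0$, and suppose that
  \[
    Z := \{ i(p,x) \mid \lambda(p) \leq x < b \}
  \]
  is closed in $M$.
  Then $Z$ is excised from $M$ by the time-$1$ Hamiltonian flow of a smooth function that vanishes on $Z$ and is supported in any given neighbourhood of $Z$.
\end{corollary}

\begin{proof}
  After an increasing reparametrization, $(a,b) = (0,1)$.
  The image under $i$ of the vector field of Theorem~\ref{thm:epigraph} is null, so Theorem~\ref{thm:extension} applies.
\end{proof}

The conclusion of Corollary~\ref{cor:embedded} holds for each of the following sets.

\begin{example}[Parametrized rays; Stratmann \cite{Stratmann}] \label{exm:stratmann}
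  Let $\varphi \colon \Sigma \times [-1,\infty) \to M$ be continuous, injective, and proper.
  Suppose that on $\Sigma \times (-1,\infty)$ it is a smooth immersion with $\partial_x \contract \varphi^*\omega = 0$.
  Since $\varphi$ is a closed map, this immersion is an embedding, and $Z := \varphi(\Sigma \times [0,\infty))$ is closed.
  Take $\lambda \equiv 0$.
\end{example}

\begin{example}[Ray]
  Let $Z$ be the image of a proper embedding $\gamma \colon [0,\infty) \to M$.
  As in \cite[Section~3]{KT}, prolong $\gamma$ smoothly past $0$, so that it is an injective immersion on some interval $[-\varepsilon,\varepsilon]$.
  For small $\delta \in (0,\varepsilon)$, the arc $\gamma([-\delta,0])$ misses the closed set $\gamma([\varepsilon,\infty))$.
  Then $x \mapsto \gamma(\delta x)$ is a proper injective immersion of $[-1,\infty)$.
  Two-forms vanish on curves, so Example~\ref{exm:stratmann} applies, with $\Sigma$ a point.
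  Thus both parts of Weinstein's question have a positive answer.
\end{example}

\begin{example}[Epigraphs in $\R^{2n}$; {\cite[Section~8]{KT}}]
  Equip $\R^{2n}$ with $\omega = \sum_j dx_j \wedge dy_j$.
  On the hyperplane $\{y_n = 0\}$, the vector field $\partial_{x_n}$ is null.
  So we may take
  \[
    Z := \{ (p,x_n,0) \in \R^{2n-2} \times \R^2 \mid x_n \geq \lambda(p) \}
  \]
  for any lower semi-continuous $\lambda \colon \R^{2n-2} \to (-\infty,\infty]$.
  For $n \geq 2$, the function that is $0$ on a Cantor set and $\infty$ elsewhere gives the ``Cantor brush'' of \cite{KT}.
  The function that is $-1$ at the origin, $0$ on the rest of $[-1,1]^{2n-2}$, and $\infty$ elsewhere gives the ``box with a tail'', and $\lambda(p) = |p|$ gives a cone.
\end{example}

\begin{thebibliography}{9}

\bibitem{BW}
C.~Blohmann and A.~Weinstein,
\emph{Hamiltonian Lie algebroids},
Mem.\ Amer.\ Math.\ Soc.\ (2024), MR4727523.

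\bibitem{KT}
Y.~Karshon and X.~Tang,
\emph{Symplectic excision},
arXiv:2101.03534.
Section numbers refer to the revised version with eight sections.

\bibitem{KCG}
M.~Kuczma, B.~Choczewski, and R.~Ger,
\emph{Iterative Functional Equations},
Cambridge University Press, 1990.

\bibitem{Lee}
J.~M.~Lee,
\emph{Introduction to Smooth Manifolds},
2nd ed., Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{Lyubich}
Yu.~I.~Lyubich,
\emph{The cohomological equations in nonsmooth categories},
arXiv:1211.0229.

\bibitem{Stratmann}
B.~Stratmann,
\emph{Removing parametrized rays symplectically},
arXiv:2009.05465, MR4537129.

\bibitem{Tang}
X.~Tang,
\emph{Removing a ray from a noncompact symplectic manifold},
Int.\ Math.\ Res.\ Not.\ 2020, no.~22, 8878--8895.

\end{thebibliography}

\end{document}
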